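\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\CP}{\mathcal O}
\newcommand*{\U}{\mathcal U}
\newcommand*{\K}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cz}{\mathrm C_0}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}
\newcommand*{\rk}[2]{\lvert#1\rangle\langle#2\rvert}

\begin{document}
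\title[A two-sided Fock space over Ore monoids]{A two-sided Fock space for
  product systems over Ore monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Albandik and Meyer that the
  Cuntz--Pimsner algebra of a proper product system over an Ore monoid is the
  full section algebra of a Fell bundle of inductive limits.  We find the
  bundle inside the Cuntz--Pimsner algebra and compute its norm in a single
  representation, on a two-sided Fock space.  The monoid need not be
  cancellative or countable, and the left actions need not be faithful.  We
  also give a direct proof of their theorem on groupoid models.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a $\Cst$-algebra and let $P$ be a monoid.  A \emph{product system}
over $P$ consists of Hilbert $A$-modules $\E_p$ with nondegenerate left actions
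$\varphi_p\colon A\to\Bound(\E_p)$ for $p\in P$, and an associative
multiplication $\E_p\times\E_q\to\E_{pq}$ that induces unitary bimodule maps
$\E_p\otimes_A\E_q\cong\E_{pq}$.  Here $\E_1=A$, and multiplication with $\E_1$
is the bimodule structure.  The system is \emph{proper} if
$\varphi_p(A)\subseteq\K(\E_p)$ for all $p$.

An adjointable operator $T\colon\E_q\to\E_p$ induces operators
\[
  T\otimes1_t\colon\E_{qt}\to\E_{pt},\qquad \eta\zeta\mapsto(T\eta)\zeta,
\]
for $t\in P$.  If the system is proper and $P$ is an Ore monoid with group of
fractions $G$, then these maps allow us to form the Banach spaces
\[
  \CP_g=\varinjlim_{pq^{-1}=g}\K(\E_q,\E_p),\qquad g\in G.
\]
The main structure theorem of Albandik and Meyer \cite[Theorem~3.16]{AM} says
that they form a Fell bundle whose full section $\Cst$-algebra is the
Cuntz--Pimsner algebra $\CP$ of the system.  Kwa\'sniewski and Szyma\'nski
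\cite[Theorem~3.8]{KS} had found this earlier for left cancellative $P$ and
faithful left actions.

Both proofs first build the Fell bundle abstractly.  This means constructing
the limits and their norms, multiplying representatives after choosing common
denominators, showing that the choices do not matter, and checking the axioms
of a Fell bundle.  Only then is the bundle compared with $\CP$.

We avoid this construction.  The images of the spaces $\K(\E_q,\E_p)$ in $\CP$
give a family of closed subspaces $(B_g)_{g\in G}$, which inherits the Fell
bundle axioms from $\CP$.  Its section algebra is $\CP$ because the relations
of $\CP$ are homogeneous.  The theorem then comes down to one formula: the
image of $T\in\K(\E_q,\E_p)$ in $\CP$ has norm
\[
  \inf_{t\in P}\norm{T\otimes1_t}.
\]
The upper bound follows from covariance, and for the lower bound one good
representation suffices.  For $P=\N$, the creation operators on
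$\bigoplus_n\E_n$ are covariant except at $n=0$, and we remove this boundary by
moving the origin to infinity.  The same works for any Ore monoid because the
map $P\to G$ has approximately equivariant maps in the opposite direction
(Lemma~\ref{lem:lifts}).  Every relation to be checked in the resulting
representation is an identity between ordinary creation operators.

Sections \ref{sec:cov} and~\ref{sec:Ore} contain the complete proof.  The
subspaces $B_g$ also lead quickly to the other structure theorem of Albandik
and Meyer, the groupoid model for an action by topological correspondences
\cite[Theorem~4.17]{AM}.  We prove it in Section~\ref{sec:groupoid}.  No result
of \cite{AM} or \cite{KS} is assumed.

\section{Covariant representations}
\label{sec:cov}

We fix a proper product system over a monoid $P$.  Let
$\K_{p,q}=\K(\E_q,\E_p)$ be the closed span of the operators
$\rk\xi\eta\colon\zeta\mapsto\xi\ip\eta\zeta$ for $\xi\in\E_p$, $\eta\in\E_q$.
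We identify $\K_{p,1}$ with $\E_p$ as usual, so that $\rk\xi a=\xi a^*$.

For $\xi\in\E_p$ and any $t\in P$, the \emph{creation operator}
$L_\xi\colon\E_t\to\E_{pt}$, $\zeta\mapsto\xi\zeta$, is adjointable with
$\norm{L_\xi}\le\norm\xi$.  The definition of a product system gives
\begin{gather}
  \label{eq:L1}
  L_\xi L_\eta=L_{\xi\eta},\qquad L_\xi^*L_{\xi'}=L_{\ip\xi{\xi'}},\qquad
  L_a=\varphi_t(a),\\
  \label{eq:L2}
  \rk\xi\eta\otimes1_t=L_\xi L_\eta^*,\qquad
  \varphi_p(a)\otimes1_t=\varphi_{pt}(a)
\end{gather}
for $\xi,\xi'\in\E_p$, $\eta\in\E_q$, $a\in A$.

A \emph{representation} $S$ in a $\Cst$-algebra $D$ is a family of linear maps
$S\colon\E_p\to D$, which is a $^*$-homomorphism for $p=1$, such that
\[
  S(\xi)S(\eta)=S(\xi\eta),\qquad S(\xi)^*S(\xi')=S(\ip\xi{\xi'}).
\]
It induces linear contractions
\[
  S_{p,q}\colon\K_{p,q}\to D,\qquad \rk\xi\eta\mapsto S(\xi)S(\eta)^*.
\]
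Indeed, if $D\subseteq\Bound(\Hils)$, then
$V_p\colon\E_p\otimes_A\Hils\to\Hils$, $\xi\otimes h\mapsto S(\xi)h$, is an
isometry, and $T\mapsto V_p(T\otimes1)V_q^*$ is the required map.  Computing
with rank-one operators, we get $S_{p,1}=S|_{\E_p}$ and
\begin{equation}
  \label{eq:functor}
  S_{p,q}(T)\,S_{q,t}(T')=S_{p,t}(TT'),\qquad S_{p,q}(T)^*=S_{q,p}(T^*).
\end{equation}

\begin{definition}[\cite{Fowler}]
  A representation $S$ is \emph{covariant} if $S_{p,p}(\varphi_p(a))=S(a)$ for
  all $p\in P$, $a\in A$.  The \emph{Cuntz--Pimsner algebra} $\CP$ is the
  $\Cst$-algebra generated by a universal covariant representation, which we
  denote by $j$.
\end{definition}

\begin{lemma}
  \label{lem:tensor}
  Let $T\in\K_{p,q}$ and $t\in P$.  Then $T\otimes1_t\in\K_{pt,qt}$, and
  $S_{pt,qt}(T\otimes1_t)=S_{p,q}(T)$ for any covariant representation $S$.
\end{lemma}

\begin{proof}
  By linearity and continuity, we may take $T=\rk{\xi a}\eta$ with $a\in A$.
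  Then $T\otimes1_t=L_\xi\varphi_t(a)L_\eta^*$.  Since
  $L_\xi\rk\zeta{\zeta'}L_\eta^*=\rk{\xi\zeta}{\eta\zeta'}$, the operator
  $L_\xi kL_\eta^*$ is compact for all $k\in\K_{t,t}$, and $S_{pt,qt}$ maps it
  to $S(\xi)S_{t,t}(k)S(\eta)^*$.  For $k=\varphi_t(a)$, this is
  $S(\xi a)S(\eta)^*=S_{p,q}(T)$.
\end{proof}

\section{Cuntz--Pimsner algebras over Ore monoids}
\label{sec:Ore}

From now on, $P$ is a (right) \emph{Ore monoid}.  That is,
$pP\cap qP\neq\emptyset$ for all $p,q\in P$, and $tp=tq$ implies $pu=qu$ for
some $u\in P$.  The classical calculus of fractions \cite[Chapter~I]{GZ} gives
a group $G$ and a homomorphism $P\to G$ such that each element of $G$ has the
form $pq^{-1}$ with $p,q\in P$, and
\begin{equation}
  \label{eq:fractions}
  pq^{-1}=p'q'^{-1}\quad\iff\quad
  (pt,qt)=(p't',q't')\text{ for some }t,t'\in P.
\end{equation}
We drop the map $P\to G$ from the notation, although it need not be injective.
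Equations between elements of $P$ are meant in $P$ unless we say otherwise.

\subsection{A two-sided Fock space}

\begin{lemma}
  \label{lem:lifts}
  Given finitely many pairs $(p_i,g_i)\in P\times G$, there is a map
  $\omega\colon G\to P$ with $\omega(p_ig_i)=p_i\,\omega(g_i)$ for all $i$.
\end{lemma}

\begin{proof}
  Finitely many non-empty right ideals in $P$ always have a common element.
  For $g\in G$, the elements $t\in P$ with $gt$ in the image of $P$ form a
  non-empty right ideal.  So there are $t\in P$ and $\omega_0\colon G\to P$
  such that $\omega_0(g)=gt$ in $G$ whenever $g$ is one of the elements $g_i$
  or $p_ig_i$.  Then $\omega_0(p_ig_i)=p_i\,\omega_0(g_i)$ in $G$.  By
  \eqref{eq:fractions} with $q=q'=1$, the right ideals
  $\{u\in P\mid\omega_0(p_ig_i)u=p_i\,\omega_0(g_i)u\}$ are non-empty.  Take
  $u$ in their intersection and let $\omega(g)=\omega_0(g)u$.
\end{proof}

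Hence there is an ultrafilter $\U$ on the set of maps $\omega\colon G\to P$
such that, for each $p\in P$ and $g\in G$,
\begin{equation}
  \label{eq:equivariant}
  \omega(pg)=p\,\omega(g)\qquad\text{for $\U$-almost all }\omega.
\end{equation}
For $P=\N$, one should think of $\omega(g)=\max(g+n,0)$ with $n\to\infty$.

Recall that the ultraproduct of a family of Hilbert spaces is the Hausdorff
completion of the space of bounded families of vectors for the inner product
$\lim_\U\ip{x_\omega}{y_\omega}$.  A bounded family of operators $T_\omega$
between two such families, given for almost all $\omega$, induces an operator
$[T_\omega]$ of norm $\lim_\U\norm{T_\omega}$ between the ultraproducts.  This
is compatible with linear combinations, products and adjoints.

\begin{proposition}
  \label{pro:norm}
  If $T\in\K_{p,q}$, then
  $\norm{j_{p,q}(T)}=\inf_{t\in P}\norm{T\otimes1_t}$.
\end{proposition}

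\begin{proof}
  Lemma~\ref{lem:tensor} gives ``$\le$''.  For the converse, represent $A$
  faithfully on a Hilbert space $\F$ and let $\F_p=\E_p\otimes_A\F$.  We view
  adjointable operators $\E_q\to\E_p$ as operators $\F_q\to\F_p$; this
  preserves products, adjoints and norms.  For $g\in G$, let $\Hils_g$ be the
  ultraproduct of the spaces $\F_{\omega(g)}$.  The \emph{two-sided Fock space}
  is $\Hils=\bigoplus_{g\in G}\Hils_g$.

  Let $\xi\in\E_p$.  By \eqref{eq:equivariant}, $L_\xi$ maps $\F_{\omega(g)}$
  to $\F_{\omega(pg)}$ for almost all $\omega$.  Since $g\mapsto pg$ permutes
  $G$, there is a bounded operator $\Lambda(\xi)$ on $\Hils$ with the blocks
  \[
    [L_\xi]\colon\Hils_g\to\Hils_{pg},\qquad g\in G.
  \]
  Then $\Lambda$ is a representation by \eqref{eq:L1}.  For $T\in\K_{p,q}$, the
  operator $\Lambda_{p,q}(T)$ has the blocks
  \begin{equation}
    \label{eq:blocks}
    [T\otimes1_{\omega(g)}]\colon\Hils_{qg}\to\Hils_{pg},\qquad g\in G.
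  \end{equation}
  This is \eqref{eq:L2} if $T$ has rank one, and it follows in general by
  linearity and continuity.  In particular, $\Lambda_{p,p}(\varphi_p(a))$ acts
  on each summand $\Hils_{pg}$ by $[\varphi_{p\,\omega(g)}(a)]$, as does
  $\Lambda(a)$.  So $\Lambda$ is covariant and factors through $j$.  Now the
  block \eqref{eq:blocks} for $g=1$ gives
  \[
    \norm{j_{p,q}(T)}\ge\norm{\Lambda_{p,q}(T)}
    \ge\lim_\U\norm{T\otimes1_{\omega(1)}}
    \ge\inf_{t\in P}\norm{T\otimes1_t}.\qedhere
  \]
\end{proof}

\subsection{The Fell bundle}

For $g\in G$, let $R_g=\{(p,q)\in P\times P\mid pq^{-1}=g\}$.  Define subspaces
of $\CP$ by
\[
  B_{p,q}=j_{p,q}(\K_{p,q}),\qquad
  B_g=\overline{\bigcup_{(p,q)\in R_g}B_{p,q}}.
\]
Lemma~\ref{lem:tensor} gives $B_{p,q}\subseteq B_{pt,qt}$, so the union is
directed by \eqref{eq:fractions}.  If $(p,q)\in R_g$ and $(p',q')\in R_h$,
choose $t,t'$ with $qt=p't'$.  Then \eqref{eq:functor} gives
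\[
  B_{p,q}B_{p',q'}\subseteq B_{pt,qt}B_{p't',q't'}\subseteq B_{pt,q't'}
  \subseteq B_{gh},\qquad B_{p,q}^*=B_{q,p}.
\]
So the $B_g$ are closed subspaces of a $\Cst$-algebra with
$B_gB_h\subseteq B_{gh}$ and $B_g^*=B_{g^{-1}}$.  Any such family is a Fell
bundle.  Its \emph{full section algebra} $\Cst(B)$ is generated by a universal
family of linear maps $\iota_g\colon B_g\to\Cst(B)$ that respect products and
adjoints; such maps are automatically contractive (see
\cite[Chapter~16]{Exel:book}).

Let $\CP_g$ be the colimit, in the category of Banach spaces and linear
contractions, of the spaces $\K_{p,q}$ for $(p,q)\in R_g$ along the maps
$T\mapsto T\otimes1_t$ for $t\in P$.

\begin{theorem}[{\cite[Theorem~3.16]{AM}}]
  \label{the:main}
  Let $(\E_p)$ be a proper product system over an Ore monoid $P$.  The
  composition and the adjoints of compact operators make $(\CP_g)_{g\in G}$ a
  Fell bundle.  The maps $j_{p,q}$ induce an isomorphism from its full section
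  $\Cst$-algebra onto the Cuntz--Pimsner algebra $\CP$.
\end{theorem}

\begin{proof}
  First we show that $B_g$, with the maps $j_{p,q}$, is the colimit $\CP_g$.
  Let $f_{p,q}\colon\K_{p,q}\to W$ for $(p,q)\in R_g$ be linear contractions to
  a Banach space with $f_{pt,qt}(T\otimes1_t)=f_{p,q}(T)$.  By
  Proposition~\ref{pro:norm},
  \[
    \norm{f_{p,q}(T)}\le\inf_{t\in P}\norm{T\otimes1_t}=\norm{j_{p,q}(T)}.
  \]
  So $f_{p,q}$ descends to a contraction on $B_{p,q}$.  The one on $B_{pt,qt}$
  extends it by Lemma~\ref{lem:tensor}.  By \eqref{eq:fractions}, these maps
  combine to a unique contraction $f\colon B_g\to W$ with
  $f\circ j_{p,q}=f_{p,q}$.  Thus $\CP_g=B_g$.  By \eqref{eq:functor}, the
  operations of the Fell bundle $(B_g)$ are those induced by composition and
  adjoints.

  It remains to invert the $^*$-homomorphism $\Pi\colon\Cst(B)\to\CP$ induced
  by the inclusions $B_g\subseteq\CP$.  Let $S(\xi)=\iota_p(j(\xi))$ for
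  $\xi\in\E_p$.  This is a representation in $\Cst(B)$, and
  $S_{p,q}=\iota_{pq^{-1}}\circ j_{p,q}$ because both sides agree on rank-one
  operators.  Hence $S$ inherits covariance from $j$ and induces
  $\Psi\colon\CP\to\Cst(B)$.  Then $\Psi\circ j_{p,q}=S_{p,q}$, so
  $\Psi|_{B_g}=\iota_g$.  Thus $\Psi\Pi$ and $\Pi\Psi$ fix the generators of
  $\Cst(B)$ and $\CP$, respectively.
\end{proof}

The case $p=q=1$ of Proposition~\ref{pro:norm} reads
$\norm{j(a)}=\inf_t\norm{\varphi_t(a)}$.  So we have also found the kernel of
$A\to\CP$, and this map is injective if all left actions are; compare
\cite[Section~3.1]{AM}.

\section{Groupoid models for actions on spaces}
\label{sec:groupoid}

An action of $P$ on a space $X$ by \emph{proper topological correspondences}
consists of locally compact Hausdorff spaces $M_p$ with $M_1=X$, proper
continuous maps $r\colon M_p\to X$, local homeomorphisms $s\colon M_p\to X$,
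and an associative concatenation given by homeomorphisms
\[
  M_p\times_{s,X,r}M_q\to M_{pq},\qquad(m,n)\mapsto mn.
\]
Here $r$ and $s$ are the identity on $M_1$, and $r(mn)=r(m)$, $s(mn)=s(n)$,
$r(m)m=m=ms(m)$.  We define $r_{p,q}\colon M_{pq}\to M_p$ by $r_{p,q}(mn)=m$.
The associated product system has $A=\Cz(X)$, and $\E_p$ is the completion of
$\Cc(M_p)$, with
\[
  \ip\xi{\xi'}(x)=\sum_{s(m)=x}\overline{\xi(m)}\xi'(m),\qquad
  (\xi\eta)(mn)=\xi(m)\eta(n).
\]

The space of infinite paths is
\[
  Y=\Bigl\{y\in\prod_{p\in P}M_p\Bigm|
  r_{p,q}(y_{pq})=y_p\text{ for all }p,q\in P\Bigr\}.
\]
Let $\pi_p(y)=y_p$.  If $K\subseteq X$ is compact, then $\pi_1^{-1}(K)$ is
closed in the product of the compact sets $r^{-1}(K)\subseteq M_p$.  So $Y$ is
locally compact Hausdorff and all $\pi_p$ are proper.  The rule
$y_{tp}=y_t\,\sigma_t(y)_p$ defines continuous maps $\sigma_t\colon Y\to Y$
with $\sigma_u\sigma_t=\sigma_{tu}$, because factorisations are unique.

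\begin{lemma}
  \label{lem:paths}
  \begin{enumerate}
  \item The map $(\pi_t,\sigma_t)\colon Y\to M_t\times_{s,X,\pi_1}Y$ is a
    homeomorphism.  In particular, $\sigma_t$ is a local homeomorphism.
  \item If a compact set $K\subseteq X$ meets $r(M_p)$ for all $p$, then it
    meets $\pi_1(Y)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $m\in M_t$ and $w\in Y$ satisfy $s(m)=w_1$.  For $p\in P$, choose
  $(q,u)$ with $tq=pu$ and let $(mw)_p=r_{p,u}(mw_q)$.  This is unchanged if we
  replace $(q,u)$ by $(qv,uv)$.  Since $qu^{-1}=t^{-1}p$, it is independent of
  the choice by \eqref{eq:fractions}.  The relation
  $r_{p,v}r_{pv,u}=r_{p,vu}$ shows that $mw\in Y$.  The map $(m,w)\mapsto mw$
  is continuous.  It is inverse to $(\pi_t,\sigma_t)$ because $(mw)_{tq}=mw_q$
  and $(y_t\,\sigma_t(y))_p=r_{p,u}(y_{pu})=y_p$.

  (2) Choose $m_p\in M_p$ with $r(m_p)\in K$.  By \eqref{eq:equivariant},
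  $\omega(1)=p\,\omega(p^{-1})$ for almost all $\omega$.  So we may define
  $y_p=\lim_\U r_{p,\omega(p^{-1})}(m_{\omega(1)})$ in the compact set
  $r^{-1}(K)\subseteq M_p$.  Since
  $\omega(p^{-1})=q\,\omega((pq)^{-1})$ for almost all $\omega$, we get
  $r_{p,q}(y_{pq})=y_p$.  Thus $y\in Y$ and $y_1\in K$.
\end{proof}

The \emph{groupoid model} $H\subseteq Y\times G\times Y$ is the union of the
sets
\[
  H_{p,q}=\{(y,pq^{-1},z)\mid\sigma_p(y)=\sigma_q(z)\},
\]
with the product $(y,g,z)(z,h,z')=(y,gh,z')$.  By Lemma~\ref{lem:paths}, the
elements of $H_{p,q}$ are written uniquely as $(mw,pq^{-1},nw)$ with
$m\in M_p$, $n\in M_q$, $w\in Y$.  Give $H_{p,q}$ the topology from
$Y\times Y$, and give $H$ the finest topology that makes all inclusions
$H_{p,q}\to H$ continuous.

Since $\sigma_t$ is locally injective, $H_{p,q}$ is open in $H_{pt,qt}$.  The
part $H_g$ of degree $g$ is the directed union of the $H_{p,q}$ for
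$(p,q)\in R_g$.  So each $H_{p,q}$ is an open subspace of $H$.  Its two
projections to $Y$ are local homeomorphisms, and any composable pair lies in
some $H_{p,q}\times H_{q,t}$.  Hence $H$ is a locally compact, Hausdorff,
\'etale groupoid with unit space $Y=H_{1,1}$.  Its $\Cst$-algebra $\Cst(H)$ is
the completion of the convolution algebra $\Cc(H)=\bigoplus_g\Cc(H_g)$ in the
largest $\Cst$-norm, which is the supremum norm on $\Cc(Y)$ (see
\cite[Section~3]{Exel:comb}).

\begin{theorem}[{\cite[Theorem~4.17]{AM}}]
  \label{the:groupoid}
  The product system above is proper, and its Cuntz--Pimsner algebra is
  canonically isomorphic to $\Cst(H)$.
\end{theorem}

\begin{proof}
  First we construct a $^*$-homomorphism $\Phi\colon\CP\to\Cst(H)$.  For
  $\xi\in\Cc(M_p)$, define $S(\xi)\in\Cc(H_{p,1})$ by
  $S(\xi)(mw,p,w)=\xi(m)$.  In particular, $S(a)=a\circ\pi_1$ for $a\in\Cc(X)$.
  Lemma~\ref{lem:paths}(1) and the convolution formula give
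  $S(\xi)S(\eta)=S(\xi\eta)$ and $S(\xi)^*S(\xi')=S(\ip\xi{\xi'})$.  So $S$ is
  contractive and extends to a representation.  For $\eta\in\Cc(M_q)$, the
  function $S(\xi)S(\eta)^*$ is supported in $H_{p,q}$, and
  \begin{equation}
    \label{eq:kernel}
    \bigl(S(\xi)S(\eta)^*\bigr)(mw,pq^{-1},nw)=\xi(m)\overline{\eta(n)}.
  \end{equation}

  Call an open set $U\subseteq M_p$ a \emph{slice} if $s|_U$ is injective.  If
  $\xi,\eta\in\Cc(U)$ for a slice $U$, then $\rk\xi\eta$ is multiplication by
  the pointwise product $f=\xi\cdot\overline\eta$, and \eqref{eq:kernel} says
  that $S(\xi)S(\eta)^*=f\circ\pi_p\in\Cc(Y)$.  A partition of unity writes any
  $f\in\Cc(M_p)$ as a finite sum of such products.  So multiplication by $f$ is
  compact, and $S_{p,p}$ maps it to $f\circ\pi_p$.  Taking $f=a\circ r$ for
  $a\in\Cc(X)$ shows that the system is proper and that $S$ is covariant.  This
  gives $\Phi$.  The functions $f\circ\pi_p$ separate the points of $Y$ and
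  have no common zero, so $\Cz(Y)\subseteq\Phi(B_1)$ by the Stone--Weierstrass
  Theorem.

  Next we show that $\Phi$ is isometric on each $B_g$.  Let $a\in A$ with
  $j(a)\ne0$.  Covariance gives
  $\norm{j(a)}\le\norm{\varphi_p(a)}\le\sup_{M_p}\lvert a\circ r\rvert$.  So
  the compact set where $\lvert a\rvert\ge\norm{j(a)}/2$ meets every $r(M_p)$.
  Lemma~\ref{lem:paths}(2) gives $a\circ\pi_1\ne0$.  Thus $\Phi$ is injective
  on $j(A)$.  If $b\in B_{p,p}$ and $\Phi(b)=0$, then
  $j(\E_p)^*\,b\,j(\E_p)\subseteq j(A)\cap\ker\Phi=0$.  Hence
  $B_{p,p}\,b\,B_{p,p}=0$ and $b=0$.  So $\Phi$ is isometric on the
  $\Cst$-algebras $B_{p,p}$, whose union is dense in $B_1$ by
  \eqref{eq:fractions}.  It is then isometric on $B_g$ because $b^*b\in B_1$
  for $b\in B_g$.

  Now we show that $\Phi(B_g)$ is the closure of $\Cc(H_g)$.  It is closed, and
  it is contained in that closure by \eqref{eq:kernel}.  Conversely, let
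  $F\in\Cc(H_g)$.  By a partition of unity, we may assume that $F$ is supported
  in an open set
  \[
    Z=\{(mw,g,nw)\in H_{p,q}\mid m\in U,\ n\in V\}
  \]
  with slices $U\subseteq M_p$ and $V\subseteq M_q$.  The range map sends $Z$
  homeomorphically onto an open subset of $Y$.  So there is $f\in\Cc(Y)$ with
  $F(y,g,z)=f(y)$ on $Z$.  Choose $\xi\in\Cc(U)$ and $\eta\in\Cc(V)$ such that
  \eqref{eq:kernel} is $1$ on the support of $F$.  Then
  $F=f\,S(\xi)S(\eta)^*\in\Phi(B_1B_g)\subseteq\Phi(B_g)$.

  The inverses of the isometries $\Phi|_{B_g}$ now give maps $\Cc(H_g)\to B_g$
  that respect products and adjoints.  Their sum is a $^*$-homomorphism
  $\Cc(H)\to\CP$, which extends to $\Psi\colon\Cst(H)\to\CP$.  Then $\Phi\Psi$
  fixes $\Cc(H)$, and $\Psi\Phi$ fixes a dense subspace of each $B_g$.  So
  $\Psi=\Phi^{-1}$.
\end{proof}

\section{Comparison with earlier proofs}

The proof of Theorem~\ref{the:main} in \cite{AM} rewrites covariant
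representations as coherent families of unitaries, constructs filtered colimits
and a Fell bundle structure on them, and then matches representations.  The
well-definedness of the operations is worked out for the unit fibre in
\cite[Lemma~3.13]{AM}, and the general case is treated more briefly.  The proof
in \cite{KS} also constructs the bundle first and leaves the details of the
axioms to the reader.  The recent analogue for rings in \cite{MRY} again uses
an explicit construction from filtered colimits.

Our contribution is to replace the construction of the bundle, including these
verifications, by Lemma~\ref{lem:lifts} and Proposition~\ref{pro:norm}.  The
price is one ultrafilter.  The other two steps are known.
Lemma~\ref{lem:tensor} occurs in \cite[Section~3]{KS} and in the proof of
\cite[Theorem~3.16]{AM}, and it goes back to Pimsner~\cite{Pimsner} for $P=\N$.
That homogeneous relations give a full section algebra is a standard argument;
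compare \cite[Section~4]{CLSV}.

The idea of looking at the Fock space near infinity is also old.
Pimsner~\cite{Pimsner} defines his algebra as such a quotient, and he uses a
two-sided Fock module after extending the coefficients to an inductive limit.
Viselter~\cite{Viselter} takes the quotient as the definition for subproduct
systems.  For submonoids of groups, Sehnem~\cite{Sehnem} defines covariance
algebras through limits of norms on pieces of the Fock space, and she recovers
$\CP$ for faithful proper systems over cancellative Ore monoids.  Our operators
$\Lambda(\xi)$ are analogues of the limit operators along ultrafilters in
\cite{SW}.  Lemma~\ref{lem:lifts}, which makes this idea work without
cancellation, is a form of the flatness of $G$ as a $P$-set; compare
\cite{Stenstrom}.

The proof of Theorem~\ref{the:groupoid} in \cite{AM} passes to a second product
system with coefficients $\Cz(Y)$ and shows that both systems have the same
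representations.  It then uses the Fell bundle theorem and the equivalence
theorem of Muhly, Renault and Williams.  Our proof needs none of these steps.
It follows the familiar pattern of gauge-invariant uniqueness theorems, where
injectivity passes from the coefficients to the unit fibre.  For $P=\N^k$, that
pattern is used in \cite{CLSV} for the groupoid of Yeend~\cite{Yeend}.  The
partition of unity argument for covariance is taken from
Katsura~\cite{Katsura}, and the formula for $mw$ in Lemma~\ref{lem:paths} is
the one in \cite[Lemma~4.10]{AM}.

\end{document}
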